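# Origin and speed of drifting localized states near the quadruple-zero point of Kerr dispersive optical cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localized states of the Lugiato–Lefever equation are organized by a quadruple-zero point. Near this point the equation reduces at leading order to a gradient system, in which localized states cannot drift. We determine the drift that occurs in the full equation. With $\epsilon^{-1}$ the natural length scale, the spatial conservation law of the reduced equation survives through relative order $\epsilon^{10}$. It fails at order $\epsilon^{12}$ because of a single term, whose coefficient we calculate exactly. As a result, every small periodic or localized travelling state has speed $O(\epsilon^{15})$, given by an explicit formula. We prove that this exponent is sharp by constructing drifting three-pulse states in both the anomalous and the normal regime.

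*Keywords:* localized structures, quadruple-zero bifurcation, spatial reversibility, drift, nonlinear optics

## 1. Introduction

Light pulses circulating in a driven Kerr resonator are a standard example of localized dissipative structures (LSs). They have been observed in fiber cavities and in microresonators, where they generate frequency combs (Leo et al., 2010; Herr et al., 2014). Their mean-field description is the Lugiato–Lefever (LL) equation (Lugiato & Lefever, 1987)

$$\partial_tA=-(1+i\Delta)A+i\nu\partial_x^2A+i|A|^2A+S. \tag{1.1}$$

Here $A=U+iV$ is the field, $\Delta$ the detuning and $S$ the pump. Dispersion is anomalous for $\nu=1$ and normal for $\nu=-1$.

Parra-Rivas et al. (2021) trace the LSs of Eq. (1.1) to the quadruple-zero (QZ) point $(\Delta,S)=(2,\sqrt2)$. At this point all four spatial eigenvalues of the homogeneous state $A_Q=(1-i)/\sqrt2$ vanish. For $\nu=1$ they obtain, by a formal expansion, the normal form

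$$Z_T=-Z_{XXXX}+\beta Z_{XX}+Z^2+\eta,\qquad X=\epsilon x,\quad T\propto\epsilon^4t. \tag{1.2}$$

They observe that its gradient structure rules out persistent time dependence. Away from QZ, however, they find numerically that asymmetric LSs drift. This leaves open whether drift survives near QZ, and how fast it can be.

The stationary problem is better understood. Iooss (1995) analyzed the reversible QZ singularity. The homoclinic solutions of Eq. (1.2) were studied by Amick & Toland (1992), Buffoni et al. (1996) and Casas et al. (2024), and Barrientos et al. (2011) followed the primary one into generic nonreversible unfoldings. For Eq. (1.1) there are rigorous results near the codimension-one bifurcations (Godey, 2017) and near the nonlinear Schrödinger limit (Bengel, 2024; Bengel & de Rijk, 2026).

Drift caused by nonvariational terms has been studied mainly in Swift–Hohenberg models, by continuation or through a first-order solvability condition (Burke & Dawes, 2012; Makrides & Sandstede, 2014; Raja et al., 2023). The velocity scale of Eq. (1.2) is $\epsilon^3$ and the neglected terms have relative size $\epsilon^2$, so this approach suggests speeds of order $\epsilon^5$. We show that the true order is $\epsilon^{15}$. We know of no earlier determination of this order.

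Let $A_b$ be the homogeneous state at the fold SN$_b$, which is located at

$$I_b=|A_b|^2=\tfrac13\big(2\Delta-\sqrt{\Delta^2-3}\big),\qquad S_b^2=I_b\big[1+(I_b-\Delta)^2\big].$$

We use the local parameters $b,m$ and the distance $d$ from QZ given by

$$b=2\nu(\Delta-2I_b),\qquad m=2\sqrt2\,(S-S_b),\qquad d=\max\big(|b|^{1/2},|m|^{1/8}\big),$$

where $b=2\nu(\Delta-2)+O((\Delta-2)^2)$. A *travelling state* is a nonconstant solution $A(x-ct)$ that is either periodic or localized. Localized means that it differs from a homogeneous state by a function in $H^1(\mathbb R)$. Integrals are taken over one period or over $\mathbb R$, respectively.

**Result A (speed law).** *Let $\nu=\pm1$. There are $\varrho,C>0$ such that, if $|\Delta-2|+|S-\sqrt2|<\varrho$, every travelling state with $\sup|A-A_Q|<\varrho$ satisfies*

$$\left|c-\frac{709\sqrt2}{9100}\,\frac{\int U_x^5\,dx}{\int U_x^2\,dx}\right|\le Cd^{17},\qquad |c|\le Cd^{15}. \tag{1.3}$$

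The constants do not depend on the period or on the number of pulses.

**Result B (sharpness).** *Let $\nu=\pm1$. There is $\beta_0<12$ with the following property. For each $\beta\in(\beta_0,12)$, infinitely many branches of three-pulse travelling LSs emerge from QZ along the curve $b=\beta\epsilon^2$, $m=-324\epsilon^8$. The $n$th branch exists for $0<\epsilon<\epsilon_n$ and has speed*

$$c=C_n\epsilon^{15}+O(\epsilon^{17}),\qquad C_n\neq0.$$

On these branches $|c|$ is asymptotically proportional to $|\Delta-2|^{15/2}$. The value $\beta=12$ corresponds to the Belyakov–Devaney (BD) transition.

Section 2 reduces the travelling wave problem exactly to a fourth-order equation. In Sec. 3 we construct its approximate conservation law, and in Sec. 4 we deduce Result A. Section 5 proves Result B, and Sec. 6 discusses the scope of both results. No numerical computation is used.

## 2. The travelling wave problem and spatial dynamics

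Write $\sqrt2(A-A_b)=u+iv$. Travelling states satisfy

$$\nu u''=f(u,v)-cv',\qquad \nu v''=g(u,v)+cu', \tag{2.1}$$

where

$$f=\sqrt2\,[V+(\Delta-|A|^2)U],\qquad g=\sqrt2\,[S-U+(\Delta-|A|^2)V].$$

At QZ these functions are

$$\begin{aligned}
f&=2v-\tfrac32u^2+uv-\tfrac12v^2-\tfrac12u^3-\tfrac12uv^2,\\
g&=\tfrac12u^2-uv+\tfrac32v^2-\tfrac12u^2v-\tfrac12v^3.
\end{aligned}\tag{2.2}$$

Throughout, $\|\cdot\|$ is the $L^2$ norm. By Eq. (2.1), all derivatives of a travelling state lie in $L^2$.

### 2.1 Small states move slowly

Under the hypotheses of Result A, the first partial derivatives of $f-2v$ and of $g$ are $O(\varrho)$. Differentiate the two equations (2.1), multiply by $v'$ and $u'$ respectively, subtract and integrate. This gives $\int f'v'=\int g'u'$, and hence

$$\|v'\|\le C\sqrt\varrho\,\|u'\|.$$

In particular $u'\not\equiv0$. Multiplying the first equation by $u''$ gives

$$\|u''\|^2\le C\|u'\|^2+|c|\,\|v'\|\,\|u''\|,$$

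so that $\|u''\|+\|f\|\le C(1+|c|)\|u'\|$.

Since $f_v$ is close to 2, we can write $g=g_*(u)+O(\varrho)f$, where $g_*$ is the value of $g$ on the curve $f=0$. Multiplying the second equation by $u'$ now gives

$$c\|u'\|^2=-\nu\int v'u''-\int(g-g_*)u'.$$

Thus $|c|\le C\sqrt\varrho\,(1+|c|)$, and $c$ is small when $\varrho$ is small. By Eq. (2.1) and interpolation, $u'$ and $v'$ are then uniformly small as well.

### 2.2 The unfolding of the quadruple-zero point

Let $z=(z_0,z_1,z_2,z_3)=(u,u',u'',u''')$. We assign the following weights:

| variable | $z_j$ | $v$ | $v'$ | $b$ | $c$ | $m$ |
|---|---|---|---|---|---|---|
| weight | $4+j$ | 6 | 7 | 2 | 3 | 8 |

The symbol $O_n$ denotes a smooth function whose Taylor series contains only monomials of weight at least $n$. Reflection in $x$ changes the signs of exactly the variables of odd weight. We write $Rz=(z_0,-z_1,z_2,-z_3)$, and call functions even or odd according to their parity under this reflection.

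At $u=v=0$ we have $f=0$ and $g=m/2$. There the Jacobian $J=\partial(f,g)/\partial(u,v)$ has determinant zero and trace $\nu b$. By (2.2), the quantities $J_{11}$, $J_{22}$ and $J_{12}-2$ are $O(b)$, and so $2J_{21}=J_{11}J_{22}+O(b^3)$. Equation (2.1) becomes

$$\nu u''=2v+J_{11}u+O_8,\qquad 2\nu v''=m+u^2+2cu'+\nu J_{22}u''+O_{10}.$$

The map $(u,u',v,v')\mapsto z$ is therefore a local diffeomorphism that respects the weights. Hence Eq. (2.1) is locally equivalent to

$$u''''=bu''+u^2+m+2cu'+O_{10}, \tag{2.3}$$

with an even remainder depending on $(z,b,m,c)$.

The scaling $u=\epsilon^4Z(\epsilon x)$, $(b,m,c)=(\epsilon^2\beta,\epsilon^8\eta,\epsilon^3\hat c)$ gives

$$Z''''=\beta Z''+Z^2+\eta+2\hat cZ'+\epsilon^2\Psi, \tag{2.4}$$

where $\Psi$ is smooth in $Z,\dots,Z''',\beta,\eta,\hat c,\epsilon$. This justifies the travelling wave form of Eq. (1.2) for both signs of $\nu$.

The pump must be measured from the fold, on the scale $\epsilon^8$, because $S_b'(2)=1/\sqrt2\ne0$. This replaces the scaling $S-\sqrt2=O(\epsilon^4)$ stated by Parra-Rivas et al. (2021).

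## 3. A hidden conservation law and its breakdown

In this section $c=0$, and $D$ denotes differentiation along solutions of Eq. (2.3). Without its remainder, that equation conserves

$$E_{12}=z_1z_3-\tfrac12z_2^2-\tfrac12bz_1^2-\tfrac13z_0^3-mz_0.$$

We show that there are an even function $E=E_{12}+O_{14}$ and a constant $\kappa$ such that

$$DE=-2\kappa z_1^5+O_{27}. \tag{3.1}$$

### 3.1 Removable terms

Write $z=(u,p,q,r)$ and

$$D_0=p\,\partial_u+q\,\partial_p+r\,\partial_q+u^2\partial_r.$$

This operator raises weights by one. Let $\equiv$ denote equality of polynomials modulo its range, and put $[i,j]=u^iq^jp$. Then

$$[i,0]\equiv0,\qquad (j+1)u^iq^jr\equiv-i\,[i-1,j+1].$$

Among odd monomials it remains to consider $[i,j]$ with $j\ge1$, and those of degree three or five in $(p,r)$. All of these with weight at most 25 appear in the table below. The relations follow by applying $D_0$, in order, to the monomials in the middle column.

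| weight | apply $D_0$ to | relations |
|---|---|---|
| 11 | $p^2$ | $[0,1]\equiv0$ |
| 15 | $r^2,\ up^2$ | $[1,1]\equiv0$; $\ p^3\equiv-2[1,1]$ |
| 17 | $qp^2,\ upr$ | $p^2r\equiv-2[0,2]$; $\ p^2r\equiv\frac12[0,2]$ |
| 19 | $u^2p^2,\ qpr,\ ur^2$ | $up^3\equiv-[2,1]$; $\ pr^2\equiv-[2,1]$; $\ pr^2\equiv6[2,1]$ |
| 21 | $p^4,\ uqp^2,\ u^2pr,\ qr^2$ | $qp^3\equiv0$; $\ up^2r\equiv-2[1,2]$; $\ up^2r\equiv\frac12[1,2]$; $\ r^3\equiv2[1,2]$ |
| 23 | $u^3p^2,\ q^2p^2,\ u^2r^2,\ uqpr,\ p^3r$ | $u^2p^3\equiv-\frac23[3,1]$; $\ qp^2r\equiv-[0,3]$; $\ upr^2\equiv4[3,1]$; $\ 15[3,1]\equiv4[0,3]$; $\ 2[3,1]\equiv-9[0,3]$ |
| 25 | $u^3pr,\ u^2qp^2,\ q^2pr,\ uqr^2,\ up^4$ | $u^2p^2r\equiv\frac12[2,2]$; $\ uqp^3\equiv-\frac54[2,2]$; $\ qpr^2\equiv-\frac12[2,2]$; $\ ur^3\equiv\frac72[2,2]$; $\ p^5\equiv5[2,2]$ |

Thus every odd monomial in $z$ of weight at most 23 lies in the range of $D_0$. Every monomial of weight 25 is equivalent to a multiple of $p^5$.

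Now $DE_{12}=O_{15}$ is odd. The operator $D$ is the sum of $D_0+(bq+m)\partial_r$ and terms that raise the weight by at least three. We order the terms $b^im^jP(z)$ of $DE$ by increasing total weight and, at fixed total weight, by decreasing weight of $P$. If $P=D_0Q$, subtracting $b^im^jQ$ from $E$ removes this term and creates only later ones. After finitely many steps, the only term of weight at most 25 that remains is a multiple of $p^5$. This proves (3.1).

A term containing $b$ or $m$ has $P$ of weight at most 23, so it is always removable. Hence any solution of (3.1) at $b=m=0$ extends to nonzero $b,m$ with the same $\kappa$.

### 3.2 The first nonconservative coefficient

We may therefore calculate $\kappa$ from (2.2). Put $E=2H$, with

$$H=W(u,v)+\nu\big(h_1u'^2+h_2u'v'+h_3v'^2\big)+(\alpha_4-\kappa u)u'^4+\alpha_6u'^3v'$$

and

$$\begin{aligned}
h_1&=-\alpha_2v-8\alpha_4uv+\alpha_5v^2+(2\alpha_4-\tfrac16\alpha_6)u^3+\alpha_7u^2v,\\
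h_2&=1+\alpha_2u-\alpha_3v+4\alpha_4u^2-2(\alpha_5+3\alpha_6)uv+(\tfrac32\alpha_6-\tfrac13\alpha_7)u^3,\\
h_3&=\alpha_1+\alpha_3u+(\alpha_5+3\alpha_6)u^2.
\end{aligned}$$

The part of $DH$ of degree five in $(u',v')$ is $-\kappa u'^5$. The part of degree three is $\nu$ times

$$\big[h_{1,u}+4(\alpha_4-\kappa u)f+\alpha_6g\big]u'^3+\big[h_{1,v}+h_{2,u}+3\alpha_6f\big]u'^2v'+\big[h_{2,v}+h_{3,u}\big]u'v'^2.$$

It is $O_{27}$ provided that

$$8\kappa=4\alpha_4-\alpha_6+2\alpha_7. \tag{3.2}$$

The part of degree one is

$$(W_u+2h_1f+h_2g)\,u'+(W_v+h_2f+2h_3g)\,v'.$$

A polynomial $W$ makes this $O_{27}$ if

$$\partial_v(2h_1f+h_2g)-\partial_u(h_2f+2h_3g)=O_{16}.$$

The coefficients of $u,v,u^2,uv,v^2,u^3,u^2v$ in this condition give, in turn,

$$\begin{gathered}
\alpha_1=1,\qquad 10\alpha_2=4,\qquad 7\alpha_3=2+13\alpha_2,\qquad 80\alpha_4=2-3\alpha_2+3\alpha_3,\\
32\alpha_5+24\alpha_6=2-7\alpha_2+13\alpha_3,\qquad 30\alpha_5+94\alpha_6=15\alpha_2+312\alpha_4,\\
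20\alpha_7=64\alpha_4+10\alpha_5+12\alpha_6-5\alpha_3.
\end{gathered}$$

The solution is

$$\alpha_2=\tfrac25,\qquad\alpha_3=\tfrac{36}{35},\qquad\alpha_4=\tfrac{17}{350},\qquad(\alpha_5,\alpha_6,\alpha_7)=\frac{(7372,\,3279,\,3108)}{25025}.$$

Moreover $W=-v^2-u^3/6+O_{14}$, so $2H=E_{12}+O_{14}$ as required. Equation (3.2) yields, for both signs of $\nu$,

$$\kappa=\frac{709}{18200}. \tag{3.3}$$

## 4. The speed of weakly nonlinear states

Consider a travelling state as in Result A, and set

$$\epsilon=\max\Big\{d,\ |c|^{1/3},\ \max_{0\le j\le3}\sup|u^{(j)}|^{1/(4+j)}\Big\}.$$

By Sec. 2.1, $\epsilon$ is small. In Eq. (2.4), the quantities $Z,\dots,Z''',\beta,\eta,\hat c$ are all bounded by one.

Differentiating Eq. (2.4) shows that $Z'$ solves a linear fourth-order equation with uniformly bounded coefficients. The interpolation inequality $\|y^{(j)}\|\le\|y\|^{1-j/4}\|y''''\|^{j/4}$ holds on the line and for every period. Applied to $y=Z'$, it gives

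$$\|Z''\|+\|Z'''\|\le C\|Z'\|. \tag{4.1}$$

For $c\ne0$ the right-hand side of (3.1) acquires the extra term $c\,(2z_1+O_7)\,\partial_{z_3}E$. Here $\partial_{z_3}E=z_1+O_7$ is odd, as is the remainder in (3.1). In scaled variables, therefore,

$$\frac{d}{dX}\big(\epsilon^{-12}E\big)=2\hat cZ'^2-2\kappa\epsilon^{12}Z'^5+\hat c\,\epsilon^2Q_1+\epsilon^{14}Q_2. \tag{4.2}$$

The functions $Q_{1,2}$ are uniformly bounded in $C^2$ and vanish when $Z'=Z'''=0$.

Any such function can be written as

$$Q=B_1(Z)Z'+B_3(Z)Z'''+O(Z'^2+Z''^2+Z'''^2).$$

The first term integrates to zero and the second to $-\int B_3'(Z)Z'Z''$. Hence $|\int Q|\le C\|Z'\|^2$ by (4.1). Integrating (4.2), we obtain

$$\left|\hat c-\kappa\epsilon^{12}\frac{\int Z'^5}{\int Z'^2}\right|\le C\big(\epsilon^2|\hat c|+\epsilon^{14}\big).$$

Since $|Z'|\le1$, it follows that $|\hat c|\le C\epsilon^{12}$. In the original variables,

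$$|c|\le C\epsilon^{15},\qquad\left|c-\kappa\frac{\int u'^5}{\int u'^2}\right|\le C\epsilon^{17}. \tag{4.3}$$

It remains to show that $\epsilon\le Cd$ when $\varrho$ is small. Otherwise there is a sequence of states with $\epsilon\to0$ and $d/\epsilon\to0$. Along it $\beta,\eta,\hat c\to0$, so $\max_j\sup|Z^{(j)}|=1$. After translations, a subsequence converges locally to a nonzero solution of $Z''''=Z^2$ with $Z,\dots,Z'''$ bounded. But then $Z''$ is bounded and convex, hence constant, which forces $Z=0$. This is a contradiction.

Substituting $u'=\sqrt2\,U_x$ and (3.3) into (4.3) proves Result A.

## 5. Drifting states near the Belyakov–Devaney transition

For $\epsilon=\hat c=0$, $\eta=-324$ and $Z=-18+Y$, Eq. (2.4) becomes

$$\Pi(\partial_X)Y=Y^2,\qquad \Pi(\lambda)=\lambda^4-\beta\lambda^2+36. \tag{5.1}$$

This is a Hamiltonian system with energy

$$\mathcal E=Y'Y'''-\tfrac12Y''^2-\tfrac12\beta Y'^2+18Y^2-\tfrac13Y^3.$$

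In this section $z=(Y,Y',Y'',Y''')$, the flow is $\phi_X$, and $D$ is the derivative along it. We write $W^{u}$ and $W^s$ for the unstable and stable manifolds of the origin. A homoclinic orbit is *transverse* if they intersect transversely along it within $\mathcal E=0$. In that case the only decaying solutions of $\mathcal Ly=0$, where $\mathcal L=\Pi(\partial_X)-2Y$, are the multiples of $Y'$.

We need transverse homoclinic orbits along which $\omega=z_1^5$ has nonzero integral. For three-pulse orbits this integral is governed by one coefficient $\chi$. We show that $\chi\not\equiv0$ by continuing it analytically through the BD point to $\beta=13$, where it has a pole.

We use two published results.

**(i)** For $P\le-2$, the equation $y''''+Py''+y-y^2=0$ has a unique homoclinic solution up to translation. It is even and transverse (Amick & Toland, 1992; Buffoni et al., 1996). After rescaling, this applies to Eq. (5.1) with $P=-\beta/6$, that is, for $\beta\ge12$.

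**(ii)** Let an analytic Hamiltonian system with two degrees of freedom have an equilibrium with eigenvalues $\pm\lambda_1,\pm\lambda_2$, where $\lambda_1/\lambda_2\notin\mathbb R$. Then there are analytic local coordinates, tangent to the linear eigencoordinates, in which

$$\xi_j'=\Lambda_j\xi_j,\qquad \zeta_j'=-\Lambda_j\zeta_j.$$

The $\Lambda_j$ and the energy depend only on $I_1=\xi_1\zeta_1$ and $I_2=\xi_2\zeta_2$. At a real bi-focus one may take $\xi_1=\bar\xi_2$ and $\zeta_1=\bar\zeta_2$ (Moser, 1958; Rüssmann, 1964).

### 5.1 The primary pulse and its drift coefficient

Let $\Gamma$ be the orbit in (i), with $R\Gamma(0)=\Gamma(0)$. Let $\Sigma$ be the intersection, near $\Gamma(0)$, of the level $\mathcal E=0$ with the hyperplane orthogonal to $\Gamma'(0)$. This surface is invariant under $R$.

Choose a function $s$ on $\Sigma$, analytic in the point and in $\beta\in[12,13]$, that vanishes simply on the branch of $W^u\cap\Sigma$ through $\Gamma(0)$. Then $\sigma=s\circ R$ defines the corresponding branch of $W^s\cap\Sigma$. By transversality, $(s,\sigma)$ are coordinates on $\Sigma$.

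We parametrize the eigenvalues by

$$\lambda_1=6/\lambda,\qquad\lambda_2=\lambda,\qquad\beta=\lambda_1^2+\lambda_2^2.$$

By the analytic implicit function theorem, $\Gamma$, $\Sigma$ and $(s,\sigma)$ extend holomorphically to $\lambda$ in a connected complex neighborhood $\mathcal U$ of $[\sqrt6,3]$. We take $\mathcal U$ so thin that $1.9<\operatorname{Re}\lambda_j<3.1$. Nonreal points of $\mathcal U$ with $|\lambda|=\sqrt6$ correspond to real $\beta<12$.

For $\lambda\ne\sqrt6$, define linear coordinates by

$$z_n=\sum_{j=1,2}\lambda_j^n\big(\xi_j+(-1)^n\zeta_j\big).$$

The reflection $R$ exchanges $\xi_j$ and $\zeta_j$, so odd polynomials contain no monomial $\xi^k\zeta^l$ with $k=l$. The linear part of $D$ multiplies $\xi^k\zeta^l$ by $(k-l)\cdot(\lambda_1,\lambda_2)$.

Solving degree by degree, we obtain even polynomials $K$ and $F$ of degree at most five, with coefficients rational in $\lambda$, such that

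$$K=\xi_2\zeta_2+O(|z|^3),\qquad DK=O(|z|^6),$$

$$F=O(|z|^5),\qquad DF=\omega+O(|z|^6).$$

At $\lambda=3$ the only vanishing divisors are $\pm(3\lambda_1-2\lambda_2)$. Hence $K$ and $F$ have at most simple poles there, with residues proportional to

$$N=\xi_1^3\zeta_2^2+\zeta_1^3\xi_2^2.$$

We transport these polynomials to $\Sigma$ by setting

$$K^T=K\circ\phi_{-T},\qquad F^T=F\circ\phi_{-T}+\int_{-T}^0\omega\circ\phi_X\,dX. \tag{5.2}$$

On $s=0$ we have $|\phi_{-T}|\le Ce^{-1.9T}$, and the variational equations give $|\partial_s^j\phi_{-T}|\le Ce^{3.1jT}$ for $j=1,2$. The $T$-derivatives of (5.2) are functions of order $|z|^6$ evaluated at $\phi_{-T}$. On $s=0$, they and their first two $s$-derivatives are therefore $O(e^{-1.4T})$. Thus the Taylor coefficients converge as $T\to\infty$:

$$K^T\to K_1(\sigma)s+K_2(\sigma)s^2,\qquad F^T\to F_0(\sigma)+F_1(\sigma)s+F_2(\sigma)s^2\pmod{s^3}. \tag{5.3}$$

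After clearing denominators, the convergence is locally uniform. The coefficients are consequently holomorphic in $\sigma$ and meromorphic in $\lambda$ on all of $\mathcal U$, including $\lambda=\sqrt6$.

The same estimates show that adding terms of order $|z|^6$ to $K$ or $F$ does not change (5.3). Since $2\cdot1.9>3.1$, the terms of order $|z|^3$ in $K$ and $F$ do not contribute to $K_1$, $F_0$ or $F_1$. These three functions are therefore holomorphic at $\lambda=3$.

We verify below that $K_1(0)\ne0$ at $\lambda=3$. We may then define

$$\gamma=\frac{F_0'(0)-F_1(0)}{K_1(0)},\qquad G=F+\gamma K,\qquad G^T=F^T+\gamma K^T.$$

Denote the limiting coefficients of $G^T$ by $G_0,G_1,G_2$. By the choice of $\gamma$, we have $G_1(0)=G_0'(0)$. The drift coefficient is the meromorphic function

$$\chi(\lambda)=\frac1{K_1^3}\left[G_2'-\tfrac12G_1''-\frac{K_1'}{K_1}\big(2G_2-G_0''\big)\right]_{\sigma=0}. \tag{5.4}$$

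The reason for this combination appears in Sec. 5.4.

### 5.2 The 2:3 spatial resonance

At $\lambda=3$ we have $\beta=13$, and $\Gamma$ is the known $\operatorname{sech}^4$ pulse (Yamamoto & Takizawa, 1981):

$$Y=840w^2,\qquad w=\frac{e^X}{(1+e^X)^2}.$$

As $X\to-\infty$, it satisfies $Y=840e^{2X}-3360e^{3X}+O(e^{4X})$.

Along the backward orbit of the point $(0,\sigma)$ the nonlinearity is $O(e^{-4T})$. Variation of constants, and the standard asymptotics of linear systems with exponentially converging coefficients, give

$$e^{2T}\xi_1\to a_1(\sigma),\qquad e^{3T}\xi_2\to a_2(\sigma),\qquad \zeta_j=O(e^{-4T}),\qquad e^{-3T}\partial_s\zeta_2\to a_3(\sigma),$$

together with $\partial_s^j\phi_{-T}=O(e^{3jT})$ for $j=1,2$. Here $a_1(0)=840$ and $a_2(0)=-3360$, and $K_1=a_2a_3$.

Suppose that $a_3(0)=0$. Since $\partial_s$ is not tangent to $W^u$, the vector $e^{-2T}\partial_s\phi_{-T}$ would then tend to a nonzero vector in the $\zeta_1$ direction. The quadratic part of $\mathcal E$ is a combination of $\xi_1\zeta_1$ and $\xi_2\zeta_2$ with nonzero coefficients, and $a_1(0)\ne0$. We would obtain $\partial_s\mathcal E\ne0$, which is impossible on $\Sigma$. Hence $K_1(0)\ne0$.

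It follows that $\gamma$ is holomorphic at $\lambda=3$. The residue of $G$ there is $\mu N$ for some constant $\mu$.

Every term of $\frac12\partial_s^2(N\circ\phi_{-T})$ other than $\xi_1^3(\partial_s\zeta_2)^2$ has at least three undifferentiated factors, one of which is a $\zeta_j$. Such terms are $O(e^{-2T})$. By the uniform convergence in (5.3),

$$\operatorname{Res}_{\lambda=3}G_2=\mu\,a_1^3a_3^2=\mu K_1^2\,\frac{a_1^3}{a_2^2}.$$

The other ingredients of (5.4) are regular, and so

$$\operatorname{Res}_{\lambda=3}\chi=\frac{\mu}{K_1(0)}\,\frac{d}{d\sigma}\left(\frac{a_1^3}{a_2^2}\right)\bigg|_{\sigma=0}. \tag{5.5}$$

The limits $(a_1,a_2)$ are defined on all of $W^u$. They are tangent to $(\xi_1,\xi_2)$ at the origin and satisfy $a_j\circ\phi_X=e^{\lambda_jX}a_j$, so they are local coordinates everywhere on $W^u$. Near $\Gamma$, the function $a_1^3/a_2^2$ is thus constant on orbits and has nonzero differential. The curve $s=0$ is transverse to the orbits in $W^u$, so the derivative in (5.5) is nonzero.

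### 5.3 The residue does not vanish

Suppose that $\mu=0$. Then at $\lambda=3$ we have a polynomial $G$ with

$$G=\gamma\,\xi_2\zeta_2+O(|z|^3),\qquad DG=\omega+O(|z|^6). \tag{5.6}$$

We calculate $\gamma$ in two ways and reach a contradiction.

*Near the origin.* Solve Eq. (5.1) up to an error $O(|\theta|^5)$ by

$$Y=\sum_{1\le i+j\le4}\theta_1^i\theta_2^jY_{ij},\qquad Y_{10}=e^{2X},\quad Y_{01}=e^{-3X}.$$

Using $\Pi(4)=84$, $\Pi(6)=864$, $\Pi(\pm1)=24$ and $\Pi'(3)=30$, we find

$$Y_{20}=\frac{e^{4X}}{84},\quad Y_{30}=\frac{e^{6X}}{36288},\quad Y_{11}=\frac{e^{-X}}{12},\quad Y_{21}=\frac{e^{X}}{126},\quad Y_{31}=\frac{65\,Xe^{3X}}{108864}.$$

The only other secular term is $Y_{22}$. It does not contribute to the coefficient of $\theta_1^3\theta_2^2$ in $G$, because $\xi_2$ and $\zeta_2$ both vanish on $Y_{10}$. That coefficient is therefore $65\gamma X/108864$ plus a constant.

The corresponding coefficient in $Y'^5$ is $10\cdot2^3\cdot3^2=720$. By (5.6),

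$$\gamma=\frac{2^{10}\,3^7\,7}{13}>0. \tag{5.7}$$

*Along the pulse.* Let $\ell(X)=\lim_{T\to\infty}dG^T(\Gamma(X))$, with components $\ell_0,\dots,\ell_3$. The limit exists by the estimates of Sec. 5.1. Differentiating the identity $DG^T=\omega+(DG-\omega)\circ\phi_{-T}$ with respect to $z$ and letting $T\to\infty$ gives

$$\ell_0'=(36-2Y)\ell_3,\qquad \ell_1'=5Y'^4-\ell_0,\qquad \ell_2'=-\ell_1-13\ell_3,\qquad \ell_3'=-\ell_2.$$

Hence $y=\ell_3$ solves

$$\mathcal Ly=(5Y'^4)'. \tag{5.8}$$

As $X\to-\infty$, Eq. (5.6) gives $\ell=dG(\Gamma)+O(e^{10X})$. Since $\partial\zeta_2/\partial z_3=1/\Pi'(-3)=-1/30$, we obtain

$$y=112\,\gamma\,e^{3X}+O(e^{4X}). \tag{5.9}$$

The $-1$ eigenspace of $R$ is spanned by $\Gamma'(0)$ and $\partial_s-\partial_\sigma$. The covector $\ell(0)$ annihilates the first vector because $\omega(\Gamma(0))=0$, and the second because $G_1(0)=G_0'(0)$. Thus $\ell_1(0)=\ell_3(0)=0$, that is, $y(0)=y''(0)=0$. It follows that $y$ is an odd function of $X$ and decays at both ends.

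We now solve (5.8) explicitly, in the form

$$y_*=\frac{w'}{w}\sum_{n=3}^8y_nw^n.$$

We have $(w^n)''=n^2w^n-2n(2n+1)w^{n+1}$, and $5Y'^4=Mw^8(1-4w)^2$ with $M=5\cdot1680^4$. Equation (5.8) therefore reduces to

$$\Pi(n)y_n-4n(2n-1)(n-3)(n+2)\,y_{n-1}+\big[2n(2n-1)(2n-2)(2n-3)-1680\big]y_{n-2}=Me_n$$

for $3\le n\le10$. Here $(e_8,e_9,e_{10})=(8,-72,160)$, the other $e_n$ vanish, and $y_n=0$ outside $3\le n\le8$. These equations are satisfied by

$$(y_3,\dots,y_8)=\frac{M}{4562512500}\,(-729,\,-5832,\,-36450,\,-198450,\,-992250,\,6370000).$$

The difference $y-y_*$ is a decaying solution of the homogeneous equation, hence a multiple of $Y'\sim1680e^{2X}$. It is also $O(e^{3X})$ as $X\to-\infty$, so it vanishes. By (5.9),

$$\gamma=\frac{y_3}{112}=-\frac{2^{10}\,3^9\,7}{13\cdot191}<0.$$

This contradicts (5.7). As a check on the signs, one may repeat both calculations with $z_1^3$ in place of $z_1^5$. That term is a total derivative by Sec. 3.1, and the two calculations then agree, giving $\gamma=-450$.

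We conclude that $\mu\ne0$, so $\chi$ has a pole at $\lambda=3$. Neither $\chi$ nor $K_1(0)$ vanishes identically on $\mathcal U$. Being meromorphic, both are finite and nonzero in a punctured neighborhood of $\lambda=\sqrt6$. Hence there is $\beta_0<12$ such that

$$K_1(0)\neq0\quad\text{and}\quad\chi\neq0\qquad\text{for all }\beta\in(\beta_0,12). \tag{5.10}$$

### 5.4 Asymmetric three-pulse states

Fix $\beta\in(\beta_0,12)$, with $\operatorname{Im}\lambda>0$, and pass to the coordinates of (ii). We first make the local identities for $K$ and $G$ exact.

Now only the divisors with $k=l$ vanish, so the construction of $F$ continues formally to all orders. Thus $DK$ and $DG-\omega$ lie in the formal range of $D$, and contain no terms depending on $I_1,I_2$ alone. Divide each of their terms $\xi^k\zeta^l$ by $(k-l)\cdot(\Lambda_1,\Lambda_2)$. These divisors are uniformly bounded away from zero, so the resulting series converge. Subtracting them from $K$ and $G$ and taking even parts, we obtain even analytic functions with

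$$\hat K=K+O(|z|^6),\qquad \hat G=G+O(|z|^6),\qquad D\hat K=0,\qquad D\hat G=\omega.$$

For a fixed large $T$, define $K^-$ and $G^-$ on $\Sigma$ by (5.2), using $\hat K$ and $\hat G$. These functions do not depend on $T$, so their Taylor coefficients are the $K_j$ and $G_j$ above. Put

$$K^+=K^-\circ R,\qquad \Omega=G^--G^-\circ R=\int_{-T}^T\omega\circ\phi_X\,dX+\hat G\circ\phi_{-T}-\hat G\circ\phi_T.$$

By (5.10), $(K^-,K^+)$ are holomorphic coordinates on the complexification of $\Sigma$. The function $\Omega$ is antisymmetric in them and has no linear part. With $\varphi(k)=\Omega(k,0)$, the difference $\Omega-\varphi(K^-)+\varphi(K^+)$ vanishes on both axes and on the diagonal. Hence

$$\Omega=\varphi(K^-)-\varphi(K^+)+K^-K^+(K^--K^+)\,\tilde\chi(K^-,K^+) \tag{5.11}$$

with $\tilde\chi$ analytic.

Write $\varphi(k)=\varphi_2k^2+O(k^3)$. The coefficients of $s^2$ and $s^2\sigma$ in (5.11) give, at $\sigma=0$,

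$$G_2-\tfrac12G_0''=\varphi_2K_1^2,\qquad G_2'-\tfrac12G_1''=2\varphi_2K_1K_1'+\tilde\chi(0,0)K_1^3.$$

Comparison with (5.4) shows that $\tilde\chi(0,0)=\chi\ne0$.

The multi-pulse orbits near $\Gamma$ are those of Devaney (1976). We construct the ones we need in these coordinates. For real states, the level $\mathcal E=0$ corresponds to a regular curve $I_2=\iota(j)$, with $j$ real and $\iota(0)=0$. On it the integral $\hat K=I_2+O(|I|^2)$ equals a function $k(j)$ with $k'(0)\ne0$. Let $j^\pm(P)$ be the values of $j$ at $\phi_{\pm T}P$. Then $K^\pm=k(j^\pm)$, so $(j^-,j^+)$ are real coordinates on $\Sigma$.

An orbit leads from $P\in\Sigma$ to $P'\in\Sigma$ through one passage near the origin, of length $\tau$, exactly when

$$j^+(P)=j^-(P')=j,\qquad \xi_2(\phi_{-T}P')\,\zeta_2(\phi_TP)=\iota(j)\,e^{\Lambda_2\tau}.$$

The left-hand side of the last equation is bounded away from zero. We look for three crossings $P_i=(j_{i-1},j_i)$, $i=1,2,3$, with $j_0=j_3=0$ and $j_1,j_2>0$. Taking logarithms and requiring each $\tau$ to be real gives

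$$\vartheta(j_i)\log j_i+h(j_{i-1},j_i,j_{i+1})=-2\pi n_i,\qquad i=1,2. \tag{5.12}$$

Here $n_i\in\mathbb Z$, the function $h$ is smooth, and $\vartheta=\operatorname{Im}\Lambda_2/\operatorname{Re}\Lambda_2>0$.

In the variables $l_i=\log j_i$, the left-hand side is $\vartheta(0)l_i+h(0,0,0)$ plus terms that tend to zero in $C^1$ as $l_1,l_2\to-\infty$. For all large $n_1,n_2$, the contraction principle therefore gives a solution with invertible Jacobian. The passage lengths are large and positive, and $j_1\ne j_2$ whenever $n_1\ne n_2$. The resulting homoclinic orbit is transverse, since a tangency would produce a null vector of this Jacobian.

Along the tails and the passages near the origin, $\omega=D\hat G$. The integral of $\omega$ over the whole orbit is therefore $\sum_i\Omega(P_i)$. The $\varphi$ terms of (5.11) cancel in this sum. With $k_i=k(j_i)$, we are left with

$$\int_{\mathbb R}Y'^5\,dX=k_1k_2(k_1-k_2)\,\tilde\chi(k_1,k_2)\neq0 \tag{5.13}$$

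for all large $n_1\ne n_2$.

### 5.5 Persistence in the Lugiato–Lefever equation

Fix one of these orbits $Y$. For $\eta=-324$, Eq. (2.4) has a constant solution $Z_h(\epsilon,\hat c)=-18+O(\epsilon^2)$, which represents the lower homogeneous state. Substitute

$$Z=Z_h+Y+\psi,\qquad \psi\in H^4(\mathbb R),\quad\int\psi Y'=0.$$

At $\epsilon=\hat c=\psi=0$, the linearization in $(\psi,\hat c)$ is

$$(\psi,\hat c)\mapsto\mathcal L\psi-2\hat cY'.$$

The operator $\mathcal L$ is self-adjoint and Fredholm, and its kernel is spanned by $Y'$. This map is therefore an isomorphism onto $L^2$.

The implicit function theorem gives a solution with $\psi,\hat c=O(\epsilon^2)$ for all small $\epsilon$. By Sec. 2.2 it is a travelling LS of Eq. (1.1), for either sign of $\nu$. Result A then gives

$$c=\frac{709}{18200}\,\frac{\int Y'^5\,dX}{\int Y'^2\,dX}\,\epsilon^{15}+O(\epsilon^{17}).$$

The leading coefficient is nonzero by (5.13), and there are infinitely many choices of $(n_1,n_2)$. This proves Result B.

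## 6. Discussion and conclusions

The absence of drift in the normal form (1.2) does not carry over to the LL equation. Every neighborhood of QZ contains drifting LSs, so no translation-invariant functional can decrease strictly along all small nonstationary solutions. The drift is nevertheless very slow. Five successive corrections to the normal form can be absorbed into its spatial conservation law, and the sixth leaves only the term $u_x^5$. These statements concern the conservation law. We do not claim that the time-dependent equation remains a gradient flow to the same order.

The exponent 15 is not specific to Kerr cavities. Sections 3.1, 4 and 5 use only the form of Eq. (2.3) and its reversibility. They apply to any smooth system whose travelling wave problem reduces to that form, with its own constant $\kappa$. Adding $\theta u'^4$ to Eq. (2.3) changes $\kappa$ by $-\theta/2$, so $\kappa\ne0$ is the generic case.

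Result A holds in a full neighborhood of QZ. Result B is restricted to a wedge adjacent to the BD line, and our argument gives no value for $\beta_0$. We have also not analyzed temporal stability in Eq. (1.1). The limiting profiles are unstable in Eq. (1.2), since $\int Y\mathcal LY=-\int Y\,\Pi(\partial_X)Y<0$, and we expect the same of the drifting states. Whether their branches connect to the asymmetric rungs of the snakes-and-ladders structure remains open.
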